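\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cost}{\operatorname{cost}}

\title{\Large Logarithmic Embeddings into Spanning Trees\\[3pt]
by a Greedy Choice of Petals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hajiaghayi's theorem that a connected graph
with $n$ vertices and $m$ edges has a distribution over its spanning
trees with expected stretch $O(\log n)$, and another with expected
fundamental-cut congestion $O(\log n)$.  The proof covers the whole
statement: lengths and capacities are arbitrary, each distribution uses
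at most $m$ trees, and both are found in deterministic polynomial time.

The underlying tree is built by one greedy rule, which removes the petal
of least boundary cost per unit of radius and of volume.  The analysis
follows one nonincreasing quantity at each vertex and consists of a
region-growing estimate and a telescoping sum.
\end{abstract}

\section{Introduction}

Many problems about distances, cuts, and flows are easy on trees.  To
exploit this inside a given network, one wants a random spanning tree
that distorts the network little in expectation.  Alon, Karp, Peleg, and
West~\cite{AKPW} conjectured that expected stretch $O(\log n)$ is always
possible, and showed that this order could not be improved.  After the
polylogarithmic bounds of~\cite{EEST,ABN}, Abraham and Neiman~\cite{AN}
reached $O(\log n\log\log n)$ with their petal decomposition.

Hajiaghayi~\cite{Haj} recently proved the conjecture, and his is the only
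earlier proof we know.  It chooses the source of each petal using an
eligibility threshold passed down the recursion.  Its analysis separates
near from far captures, seeds from inherited runs, and low from high
entropy.  Radii are then chosen by derandomizing a truncated exponential
law against three separate budgets.  We keep the geometric plan of that
proof and replace all of this machinery by a greedy rule under which
every charge is bounded by the same argument.

\subsection{Results}

Let $G=(V,E)$ be connected and undirected, with $n\geq2$ vertices and $m$
edges.  Given edge lengths $\ell$, the distances in $G$ and in a spanning
tree $T\subseteq G$ are denoted by $d_G$ and $d_T$.  Given capacities
$c$, assign to each $f\in T$ the capacity $c_T(f)$ of the cut of $G$
between the two components of $T-f$.  Put $L_T(f)=c_T(f)$ for $f\in T$
and $L_T(f)=0$ otherwise.  As usual, $\delta_G(A)$ and $\delta_T(A)$ are
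the sets of edges of $G$ and $T$ leaving $A$.

\begin{theorem}[Distances and capacities]
\label{thm:main}
Let $C_0=3\cdot10^8$ and $\rho_n=C_0\lceil\log_2(2n)\rceil$.
\begin{enumerate}[label=(\roman*)]
\item For all lengths $\ell_e>0$ there is a random spanning tree $T$ with
\[
 d_T(u,v)\geq d_G(u,v)\ \text{always},\qquad
 \E\,d_T(u,v)\leq\rho_n d_G(u,v)\qquad(u,v\in V).
\]
\item For all capacities $c_e>0$ there is a random spanning tree $T$ with
$\E L_T(f)\leq\rho_nc_f$ for all $f\in E$, and with
\[
 c_T(\delta_T(A))\geq c(\delta_G(A))\ \text{always},\qquad
 \E\,c_T(\delta_T(A))\leq\rho_n c(\delta_G(A))\qquad(A\subseteq V).
\]
Sending each demand along the tree paths, in proportion to the
probabilities of the trees, is a $\rho_n$-competitive fractional
oblivious routing.
\end{enumerate}
In each case at most $m$ trees have positive probability.  For rational
input, the trees and their probabilities are computed in deterministic
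polynomial time, with at most $2m\lceil\log_2(2m)\rceil$ calls to the
algorithm of Theorem~\ref{thm:weighted}.
\end{theorem}

Theorem~1.1 of~\cite{Haj} is this statement for some absolute constant
$C_0$, with factor $(1+\vartheta)\rho_n$ and at most
$1+\lceil20m\lceil\log_2(2m)\rceil/\vartheta^2\rceil$ calls, where
$0<\vartheta\leq1$.  It follows from Theorem~\ref{thm:main} for every
$\vartheta$.  The substance of the proof is the following bound for a
single tree.

\begin{theorem}[Weighted stretch]
\label{thm:weighted}
For all lengths $\ell_e>0$ and demands $a_e\geq0$, some spanning tree $T$
satisfies
\[
 \sum_{e=uv\in E}a_ed_T(u,v)\leq10^8\log_2(2n)\sum_{e\in E}a_e\ell_e.
\]
For rational input, such a tree is found in deterministic polynomial time.
\end{theorem}

Apart from shortest-path algorithms, the only outside result we use is
that linear programs can be solved in polynomial time.  It serves to
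reduce the number of trees to $m$.

\subsection{Related work}

\paragraph{Petals and protected paths.}
Petals, and the device of discounting a path that the tree will retain,
come from Abraham and Neiman~\cite{AN}, who built on the cones
of~\cite{EEST} and the highways of~\cite{ABN}.  From
Hajiaghayi~\cite{Haj} we take the following plan: every petal avoids a
protected shortest path, every vertex off that path may be a source, and
distance from the path sets the scale of both radii and cutting costs.
The vertex measure with a uniform floor, the core balls, and the grouping
into occupied dyadic bands are also adapted from that paper.
Section~\ref{sec:geometry} is a shorter variant of its geometry.  The new
ingredients are the slack function, the greedy rule, and the median
argument described in Section~\ref{sec:techniques}.  A different simple
construction, by perturbed shortest paths, gives stretch $O(\log^5n)$ for
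polynomially bounded integer lengths~\cite{DHP}.

\paragraph{Region growing and volume ratios.}
Lemma~\ref{lem:grow} applies the region growing of Leighton and
Rao~\cite{LR} and Garg, Vazirani, and Yannakakis~\cite{GVY} to petals.
Telescoping logarithms of volume ratios goes back to Seymour~\cite{Sey}.
It underlies the optimal embeddings into trees that need not be
subgraphs, due to Fakcharoenphol, Rao, and Talwar~\cite{FRT} and
Bartal~\cite{Bar}.  Leaving very short edges uncut, so that each edge
matters at only $O(\log n)$ scales, is standard; see~\cite{EEST}.
Charging cost per unit of progress is familiar from greedy set
cover~\cite{Chv}.

\paragraph{From one tree to a distribution.}
Sections~\ref{sec:distribution} and~\ref{sec:capacity} reprove known
reductions.  The packing viewpoint is that of Charikar et
al.~\cite{CCGGP}, the step size is that of Garg and
K\"onemann~\cite{GK}, and the exchange of distances for capacities is due
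to R\"acke~\cite{Rac} and Andersen and Feige~\cite{AF}.

\paragraph{Organization.}
After an overview in Section~\ref{sec:techniques}, we prove
Theorem~\ref{thm:weighted} in
Sections~\ref{sec:prelim}--\ref{sec:greedy} and deduce
Theorem~\ref{thm:main} in Sections~\ref{sec:distribution}
and~\ref{sec:capacity}.

\section{Approach and techniques}
\label{sec:techniques}

\paragraph{One measure of cost and progress.}
The recursion splits a graph into a petal and a remainder, builds a tree
in each, and joins the trees by one edge.  Each vertex $v$ is promised a
bound on its tree distance from the current root.  Its \emph{slack}
$s(v)$ is the excess of this bound over its graph distance from that
root.  An edge $e$ cut at $v$ ends up with tree distance
$O(s(v)+\ell_e)$.  Slack never increases, and it falls by at least $2r$
throughout a petal of radius $r$.

\paragraph{The cheapest petal.}
We weight the volume of each vertex by its slack, and define the
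\emph{price} of a petal as its boundary cost divided by the product of
its radius and volume.  Let $K_v$ be the logarithm of twice the total
volume over the volume of a ball of radius $s(v)/48$ around $v$.  Region
growing from $v$ gives a petal of price $O(K_v/s(v)^2)$.  The least price
$\theta$ therefore obeys this bound for all $v$ at once.  When the
cheapest petal is removed, a vertex $v$ in it pays, per unit of mass,
\[
 \theta\,r\,s(v)=O(K_v)\cdot\frac{r}{s(v)}.
\]
The last factor is at most the relative decrease in its slack.  Thus $v$
pays $O(K_v)$ each time its slack halves, whatever the number and the
sizes of the petals involved.

\paragraph{Charging the upper half.}
The terms $K_v$ telescope if a later petal containing $v$ has much of its
volume in the earlier small ball around $v$.  This can fail when the rest
of the petal has much larger slack than $v$.  So we charge only vertices
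whose slack is at least the median of the petal, and charge them double.
Half of the petal lies within distance $2s(v)$ of each such vertex $v$.

\section{Preliminaries and recursive instances}
\label{sec:prelim}

Loops are discarded, and parallel edges are permitted.  We write $\log$
for $\log_2$ and identify a vertex set $X$ with the subgraph it induces.
Distances in that subgraph are denoted by $d_X$, and closed balls by
$B_X(v,r)$.  Passing to a subset can only increase distances.

An \emph{instance} is a pair $(X,P)$, where $X$ is connected and $P$ is a
shortest path in $X$.  The first vertex $x$ of $P$ is the \emph{root}.
Writing $d=d_X$, define the \emph{height} and \emph{slack} of $v\in X$ by
\[
 h(v)=\min_{z\in P}\{d(x,z)+3d(z,v)\},\qquad s(v)=h(v)-d(x,v).
\]
We write $h_X,s_X$ when the instance must be named.  The function $h$ is
$3$-Lipschitz and $s$ is $4$-Lipschitz.  Call a minimizing $z$ a
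\emph{foot} of $v$.  The triangle inequality gives
\begin{align}
 2d(z,v)\leq s(v)&\leq4d(z,v)&&\text{if $z$ is a foot of $v$},
 \label{eq:foot}\\
 h(v)-h(u)&\leq s(v)-s(u)+d(u,v)&&\text{for all }u,v\in X.
 \label{eq:hs}
\end{align}
For $v\in P$, the choice $z=v$ shows that $s(v)\leq0$.  Hence $s$ is zero
on $P$ and positive elsewhere.

\section{Slack and recursive spanning trees}
\label{sec:geometry}

Fix an instance $(X,P)$.  For each \emph{source} $p\in X\setminus P$, fix
a foot $z$ of $p$ and a shortest path $Q$ from $z$ to $p$ in $X$, and put
\[
 g(v)=\min_{q\in Q}\{2d(z,q)+3d(q,v)\},\qquad
 \varphi(v)=h(v)-h(z)-g(v).
\]
Thus $g$ is $3$-Lipschitz and $\varphi$ is $6$-Lipschitz.  For
$0<r\leq d(z,p)$, the \emph{petal} with source $p$ and radius $r$ is
\[
 Z=\{v\in X:\varphi(v)\geq r\}.
\]

\begin{lemma}[Position of a petal]
\label{lem:position}
We have $\varphi(q)=d(z,q)$ for $q\in Q$, and
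$\varphi(v)\leq s(v)-d(z,v)$ for $v\in X$.  In particular, $Z$ avoids
$P$, and $d(z,v)\leq s(v)$ for all $v\in Z$.
\end{lemma}

\begin{proof}
By the triangle inequality, $g(v)\geq2d(z,v)$, with equality on $Q$.  The
$3$-Lipschitz function $h$ rises by $3d(z,p)$ along $Q$, so
$h(q)-h(z)=3d(z,q)$ for all $q\in Q$.  This proves the first claim.  For
the second, \eqref{eq:hs} gives $h(v)-h(z)\leq s(v)+d(z,v)$.
\end{proof}

It follows that $P'=Q\cap Z$ is a final segment of $Q$ that contains $p$
but not $z$.  Let $x'$ be its first vertex, and let $yx'$ be the edge of
$Q$ entering it, called the \emph{portal}.  Put $Y=X\setminus Z$.

\begin{lemma}[Splitting an instance]
\label{lem:split}
Both $(Y,P)$ and $(Z,P')$ are instances, and
\begin{enumerate}[label=(\alph*)]
\item $h_Y(v)=h(v)$ and $s_Y(v)\leq s(v)$ for $v\in Y$;
\item $s_Z(v)\leq s(v)-2r$ for $v\in Z$;
\item $d(y,x')+h_Z(v)\leq h(v)-h(y)\leq2(s(v)-s(y))$ for $v\in Z$.
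\end{enumerate}
\end{lemma}

\begin{proof}
The paths $P$ and $P'$ are shortest in $X$, hence also in $Y$ and $Z$.

Let $v\in Y$.  Along a shortest path from $v$ to a foot of $v$, the
height falls at rate exactly $3$, while $g$ falls at rate at most $3$.
So $\varphi$ does not increase, and the path stays in $Y$.  Hence $Y$ is
connected and $h_Y(v)=h(v)$.  Since $d_Y(x,v)\geq d(x,v)$, part~(a)
follows.

Let $v\in Z$, and let $q$ attain the minimum in $g(v)$.  Along a shortest
path from $v$ to $q$, the function $g$ falls at rate exactly $3$, while
$h$ falls at rate at most $3$.  So $\varphi$ does not decrease, and the
path stays in $Z$.  Hence $q\in P'$, the set $Z$ is connected, and
\begin{equation}
\label{eq:child}
 h_Z(v)\leq d(x',q)+3d(q,v).
\end{equation}
In particular $g(v)\geq2d(z,x')+h_Z(v)$.  Using $\varphi(v)\geq r$ and
$h(z)=d(x,z)$, we have
\[
 h(v)\geq d(x,z)+2d(z,x')+h_Z(v)+r,\qquad
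 d(x,v)\leq d(x,z)+d(z,x')+d_Z(x',v).
\]
Subtracting gives (b), because $d(z,x')=\varphi(x')\geq r$.

Finally, $\varphi(v)>\varphi(y)$ implies
\[
 h(v)-h(y)\geq g(v)-g(y)=2d(y,q)+3d(q,v).
\]
By \eqref{eq:child}, the right side is at least $d(y,x')+h_Z(v)$.  It is
also at least $2d(y,v)$, so \eqref{eq:hs} yields
$h(v)-h(y)\leq s(v)-s(y)+\frac12(h(v)-h(y))$.  This proves~(c).
\end{proof}

\paragraph{The recursion.}
If $P$ contains every vertex of $X$, return $P$.  Otherwise choose a
petal, recurse on $(Y,P)$ and $(Z,P')$, and join the two trees by the
portal.  We call this step a \emph{split}, and say that it \emph{cuts}
the edges between $Z$ and $Y$.  Both parts are nonempty, so after at most
$|X|-1$ splits we obtain a spanning tree of $X$ containing $P$.

\begin{lemma}[Distances in the tree]
\label{lem:tree}
However the petals are chosen, the tree $T$ returned for $(X,P)$
satisfies
\[
 d_T(u,v)\leq8s(u)+17\ell_e\qquad\text{for every edge $e=uv$ of $X$}.
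\]
\end{lemma}

\begin{proof}
We first show by induction that every $v\in X$ satisfies
\[
 d_T(x,v)\leq h(v),\qquad d_T(v,P)\leq2s(v).
\]
This is clear when $T=P$.  After a split, both bounds hold on $Y$ by
induction and Lemma~\ref{lem:split}(a).  For $v\in Z$, induction gives
$d_T(x',v)\leq h_Z(v)$, so Lemma~\ref{lem:split}(c) gives
$d_T(y,v)\leq h(v)-h(y)\leq2(s(v)-s(y))$.  Adding the bounds for $y$
proves the bounds for $v$.

Now let $u',v'$ be the vertices of $P$ nearest to $u,v$ in $T$.  As $P$
is a shortest path contained in $T$, we have
$d_T(u',v')=d(u',v')\leq2s(u)+\ell_e+2s(v)$.  Therefore
$d_T(u,v)\leq4s(u)+4s(v)+\ell_e$, and $s(v)\leq s(u)+4\ell_e$ finishes
the proof.
\end{proof}

\section{A greedy rule and its charges}
\label{sec:greedy}

Put $b_e=a_e\ell_e$.  Theorem~\ref{thm:weighted} is trivial if all
demands vanish, so scale them to make $\sum_eb_e=1$.  Let $N=6n^2$.

\subsection{Levels, volumes, and prices}

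The \emph{level} of an instance with $X\setminus P\neq\varnothing$ is the
number $\Delta=N^i$, $i\in\mathbb Z$, for which
$\Delta/N<\max_Xs\leq\Delta$.  At level $\Delta$, an edge of $G$ is
\emph{short} if $\ell_e\leq\Delta/N^3$, \emph{long} if $\ell_e>\Delta$,
and \emph{active} otherwise.  Each edge is active at exactly three
levels.  Give each vertex the mass
\[
 \mu_\Delta(v)=\frac1{n^2}+\sum_{e\ni v\text{ active}}b_e .
\]
The sum is over edges of $G$, so all instances of one level use the same
masses, and $\mu_\Delta(V)\leq3$.  In an instance of level $\Delta$,
define the \emph{volume} of $A\subseteq X$ and the \emph{cost} of a petal
$Z$ by
\[
 \nu(A)=\sum_{v\in A}\mu_\Delta(v)s(v),\qquad
 \cost(Z)=\sum_{\substack{e=uv\text{ active}\\u\in Z,\ v\in X\setminus Z}}
 a_es(u).
\]
A petal of radius $r$ is \emph{admissible} if $r\geq\Delta/N^2$ and it
cuts no short edge.

\paragraph{The algorithm.}
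Run the recursion on $G$ with a one-vertex path.  At every split, choose
an admissible petal that minimizes the \emph{price}
\[
 \frac{\cost(Z)}{r\,\nu(Z)}.
\]
Raising $r$ to $\min_Z\varphi$ preserves the set $Z$ and its
admissibility, and does not raise the price.  It therefore suffices to
try, for each source, the at most $n$ radii that are values of $\varphi$.
The next lemma shows that an admissible petal exists.  We denote the
least price by $\theta$.

\subsection{Region growing}

Let $\kappa=6144$, and call $C_v=B_X(v,s(v)/48)$ the \emph{core} of $v$.

\begin{lemma}[The least price]
\label{lem:grow}
An admissible petal exists, and
\begin{align}
 \theta\,s(p)^2&\leq\kappa\log\frac{2\nu(X)}{\nu(C_p)}
 &&\text{for all $p\in X$ with }s(p)\geq16\Delta/N^2,
 \label{eq:local}\\
 \theta\,s(p)^2&\leq\kappa\log N&&\text{for all }p\in X.
 \label{eq:crude}
\end{align}
\end{lemma}

\begin{proof}
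Take $p$ as in \eqref{eq:local}, put $R=s(p)/16\geq\Delta/N^2$, and let
$K$ be the logarithm in \eqref{eq:local}.  With source $p$,
inequality~\eqref{eq:foot} gives $\varphi(p)=d(z,p)\geq4R$.  Since
$\varphi$ is $6$-Lipschitz, $\varphi\geq2R$ on $C_p$.  So the petal $Z_r$
of radius $r$ is defined and contains $C_p$ for every $r\in[R,2R]$.

The radii at which an edge $e$ is cut form an interval of length at most
$6\ell_e$, and parallel edges have the same interval.  The radii that cut
a short edge thus have measure at most $\binom n2\cdot6\Delta/N^3\leq R/2$.
All other radii in $[R,2R]$ are admissible.

For $r\in[R,2R]$ put
\[
 W(r)=\nu(C_p)+\frac16\int_r^{2R}\cost(Z_t)\,dt.
\]
An active edge $e=uv$ with $\varphi(u)>\varphi(v)$ contributes to the
second term only if $u\in Z_r$, and then contributes at most $b_es(u)$.
Hence $W(r)\leq2\nu(Z_r)\leq2\nu(X)$.  The function $W$ is positive,
continuous, and piecewise linear, with slope $-\cost(Z_r)/6$.  Therefore
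\[
 \int_R^{2R}\frac{\cost(Z_r)}{\nu(Z_r)}\,dr
 \leq12\int_R^{2R}\frac{-W'(r)}{W(r)}\,dr
 =12\ln\frac{W(R)}{W(2R)}\leq12K.
\]
At some admissible radius the first integrand is at most $24K/R$.  That
petal has price at most $24K/R^2=\kappa K/s(p)^2$, which
proves~\eqref{eq:local}.

A vertex $p$ of maximum slack has $s(p)>\Delta/N\geq16\Delta/N^2$, so the
argument applies to it and yields an admissible petal.  For this vertex,
$\nu(X)\leq3s(p)$ and $\nu(C_p)\geq s(p)/n^2$, so $K\leq\log N$.  This
proves \eqref{eq:crude} for the largest slack, and hence for all vertices.
\end{proof}

\subsection{Charges and telescoping}

\begin{lemma}[The upper half]
\label{lem:half}
Every petal $Z$ has a subset $U$ such that $\nu(Z)\leq2\nu(U)$ and
\[
 \nu(Z)\leq2\nu\bigl(B_X(v,2s(v))\bigr)\qquad\text{for all }v\in U.
\]
\end{lemma}

\begin{proof}
Choose a weighted median $\sigma$, so that $U=\{v\in Z:s(v)\geq\sigma\}$
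and $U'=\{u\in Z:s(u)\leq\sigma\}$ both have volume at least $\nu(Z)/2$.
For $v\in U$ and $u\in U'$, Lemma~\ref{lem:position} gives
$d(u,v)\leq d(z,u)+d(z,v)\leq s(u)+s(v)\leq2s(v)$.  So the ball contains
$U'$.
\end{proof}

When the algorithm removes a petal $Z$ of radius $r$ and price $\theta$,
we \emph{charge} $2r\theta s(v)$ to each $v\in U$.  Weighted by mass, the
charges cover the cost:
\begin{equation}
\label{eq:cover}
 \cost(Z)=r\theta\,\nu(Z)\leq\sum_{v\in U}\mu_\Delta(v)\cdot2r\theta s(v).
\end{equation}

\begin{lemma}[Total charge]
\label{lem:charge}
For each vertex $v$ and level $\Delta$, the splits of level $\Delta$
charge $v$ at most $66\kappa\log N$ in total.
\end{lemma}

\begin{proof}
The instances containing $v$ form a decreasing chain.  By
Lemma~\ref{lem:split}, no slack increases along this chain, and the slack
of $v$ falls by at least $2r$ whenever $v$ is charged.  In particular,
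$2\Delta/N^2\leq s(v)\leq\Delta$ at every split of level $\Delta$ that
charges $v$.  Group these splits by the band $(2^k,2^{k+1}]$ containing
$s(v)$.  The number $J$ of nonempty groups is at most
$\log(N^2/2)+2\leq3\log N$.

In each group choose a split that maximizes $\theta s(v)$, and number the
chosen splits $1,\ldots,J$ down the chain.  At the $j$th one, let
$X_j,Z_j,\theta_j,\nu_j$ be the vertex set, petal, price, and volume
function, and let $s_j$ and $C_j$ be the slack and core of $v$.  The
numbers $2r$ in its group sum to at most the upper end of the band, which
is less than $2s_j$.  So the total charge is at most
$2\sum_j\theta_js_j^2$.

Put $M_j=\nu_j(X_j)$.  The masses are fixed, the sets shrink, and slacks
do not increase.  Moreover, $X_J$ has a vertex of slack above $\Delta/N$.
Thus
\[
 3\Delta\geq M_1\geq\cdots\geq M_J\geq\frac{\Delta}{n^2N},
 \qquad\text{so}\qquad M_1/M_J\leq N^2.
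\]

Let $j\leq J-9$.  The bands are distinct, so $s_j>128s_{j+8}$.  Hence the
ball $B=B_{X_{j+8}}(v,2s_{j+8})$ lies in $C_j$.  Also
$X_{j+9}\subseteq Z_{j+8}$, because $v\in Z_{j+8}$.  Since $v$ is charged
at split $j+8$, Lemma~\ref{lem:half} gives
\[
 M_{j+9}\leq\nu_{j+8}(Z_{j+8})\leq2\nu_{j+8}(B)\leq2\nu_j(C_j).
\]
As $s_j>128s_{j+8}\geq16\Delta/N^2$, we may apply \eqref{eq:local} with
$p=v$ at split $j$, and obtain
\[
 \theta_js_j^2\leq\kappa\Bigl(2+\log\frac{M_j}{M_{j+9}}\Bigr).
\]
These logarithms telescope within each residue class modulo nine.  Using
\eqref{eq:crude} for the at most nine remaining indices, we conclude that
\[
 \sum_j\theta_js_j^2
 \leq\kappa\bigl(2J+9\log(M_1/M_J)+9\log N\bigr)
 \leq33\kappa\log N.\qedhere
\]
\end{proof}

\subsection{The weighted bound and the running time}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
The tree of every instance is a subtree of the output $T$, so
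Lemma~\ref{lem:tree} bounds distances in $T$.  An edge $e=uv$ that is
never cut reaches an instance in which all slacks vanish, and so
$a_ed_T(u,v)\leq17b_e$.  Any other edge is cut exactly once, say with
$u\in Z$, and then $a_ed_T(u,v)\leq8a_es(u)+17b_e$.  At that split it is
not short.  If it is long, then $a_es(u)\leq b_e$.  If it is active, then
$a_es(u)$ is a term of $\cost(Z)$.  By \eqref{eq:cover} and
Lemma~\ref{lem:charge},
\[
 \sum_{e=uv}a_ed_T(u,v)\leq25+8\sum_{\text{splits}}\cost(Z)
 \leq25+528\kappa\log N\sum_\Delta\mu_\Delta(V),
\]
where $\Delta$ ranges over the levels that occur.  There are fewer than
$n$ of these, and each edge is active at three levels at most, so
$\sum_\Delta\mu_\Delta(V)\leq1+6=7$.  Since $\log N\leq3\log(2n)$, the
total is at most $25+11088\kappa\log(2n)\leq10^8\log(2n)$.

The algorithm makes fewer than $n$ splits.  Each needs one all-pairs
shortest-path computation and the prices of at most $n^2$ petals.  A
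positive slack lies between $2\min_e\ell_e$ and $4n\max_e\ell_e$, so the
level has polynomial bit length.  Every other number used in a split is
computed afresh from the input data by sums, minima, and a bounded depth
of products and quotients.  The running time is therefore polynomial in
the binary length of the input.
\end{proof}

\section{Constructing a distribution on few trees}
\label{sec:distribution}

The constant $C_0$ can absorb a constant loss, so a coarse form of
multiplicative weights suffices.

\begin{lemma}[Packing trees]
\label{lem:pack}
Let each spanning tree $T$ have a nonzero vector
$\pi_T\in\mathbb R_{\geq0}^E$.  Suppose that an oracle, given any
$w\in\mathbb R_{>0}^E$, returns a tree with
$w\cdot\pi_T\leq\rho\sum_ew_e$.  Then $2m\lceil\log(2m)\rceil$ calls
yield a distribution on at most $m$ trees with $\E\,\pi_T(e)\leq3\rho$
for all $e\in E$.  If the vectors are rational with at most $\beta$ bits
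each, then the query lengths and the additional work are polynomial in
$m$ and $\beta$.
\end{lemma}

\begin{proof}
Start with $w_e=1$ for all $e$, and perform $2m\lceil\log(2m)\rceil$
rounds.  In round $t$, query $w$, let $\pi_t$ be the vector of the tree
returned, put $\lambda_t=1/\max_e\pi_t(e)$, and multiply each $w_e$ by
$1+\lambda_t\pi_t(e)$.

Let $\Lambda=\sum_t\lambda_t$ and $H=\max_e\sum_t\lambda_t\pi_t(e)$.
Every round adds $1$ to at least one of these $m$ sums, so
$H\geq2\lceil\log(2m)\rceil$.  Round $t$ multiplies $\sum_ew_e$ by at
most $1+\rho\lambda_t$.  As $2^\tau\leq1+\tau$ on $[0,1]$, the final
weights satisfy
\[
 2^H\leq\sum_ew_e\leq m\exp(\rho\Lambda).
\]
Taking logarithms gives $H\leq H/2+\frac32\rho\Lambda$, that is,
$H\leq3\rho\Lambda$.

Now maximize $\sum_t\xi_t$ over the bounded polytope
\[
 \Bigl\{\xi\geq0:\ \sum_t\xi_t\pi_t(e)\leq1\text{ for all }e\in E\Bigr\}.
\]
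The point $\lambda/H$ shows that the optimum is at least $1/(3\rho)$.
There are only $m$ constraints besides nonnegativity, so an optimal
vertex has at most $m$ nonzero coordinates.  Dividing it by its sum gives
the distribution.

In the rational case, each $w_e$ is a product of at most
$2m\lceil\log(2m)\rceil$ rationals of $O(\beta)$ bits.  Finally, an
optimal vertex of a polytope given by rational inequalities can be found
in deterministic polynomial time~\cite{GLS}.
\end{proof}

\section{Distances, capacities, and routing}
\label{sec:capacity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:pack} twice with $\rho=\rho_n/3$, using
Theorem~\ref{thm:weighted} as the oracle.  In both applications each
entry of $\pi_T$ is a sum of input numbers divided by an input number.
Its bit length is thus polynomial and independent of the query, and the
claims on support, calls, and running time follow from the lemma.

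\emph{Distances.}
Put $\pi_T(e)=d_T(u,v)/\ell_e$ for $e=uv$.  A query $w$ is answered by
Theorem~\ref{thm:weighted} with demands $a_e=w_e/\ell_e$.  We obtain
$\E\,d_T(u,v)\leq\rho_n\ell_e$ for every edge, and the triangle
inequality along a shortest path of $G$ extends this to all pairs.  Also
$d_T\geq d_G$, since $T$ is a subgraph.

\emph{Capacities.}
Let $T[e]$ be the set of edges on the tree path between the ends of $e$.
An edge $e$ crosses the fundamental cut of $f\in T$ precisely when
$f\in T[e]$, so $L_T(f)=\sum_{e:f\in T[e]}c_e$ for all $f\in E$.  Put
$\pi_T(f)=L_T(f)/c_f$.  For a query $w$, use lengths $\ell_f=w_f/c_f$ and
demands $a_e=c_e$.  Then $\sum_ea_e\ell_e=\sum_ew_e$ and
\[
 \sum_{e=uv}a_ed_T(u,v)=\sum_ec_e\sum_{f\in T[e]}\frac{w_f}{c_f}
 =w\cdot\pi_T.
\]
So Theorem~\ref{thm:weighted} answers the query, and
$\E L_T(f)\leq\rho_nc_f$ for all $f$.

\emph{Cuts.}
For $A\subseteq V$,
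\[
 c_T(\delta_T(A))=\sum_{f\in\delta_G(A)}L_T(f)
 =\sum_ec_e\,\bigl|T[e]\cap\delta_G(A)\bigr|.
\]
The middle expression has expectation at most $\rho_nc(\delta_G(A))$.
The last is at least $c(\delta_G(A))$, because $T[e]$ meets $\delta_G(A)$
whenever $e\in\delta_G(A)$.

\emph{Routing.}
Suppose that a set of demands can be routed in $G$ with congestion
$\gamma$.  Routing them in $T$ loads an edge $f\in T$ with the total
demand across its fundamental cut, which is at most $\gamma L_T(f)$.
Other edges carry nothing.  The mixture, which does not depend on the
demands, therefore puts load at most
$\gamma\,\E L_T(f)\leq\gamma\rho_nc_f$ on each edge $f$.
\end{proof}

\end{document}
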